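# Sharp decay conditions for dispersion in the one-dimensional discrete Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopylova and Teschl proved four dispersion estimates for the discrete Dirac equation with mass $m$ and potential $Q$. We determine the optimal moment condition for each of them, for general real symmetric $Q$. The two non-resonant estimates, with rates $t^{-4/3}$ and $t^{-3/2}$, require moments of order $1$ and $7/6$; the best previous result required order $2$. The $\ell^1\to\ell^\infty$ estimate with rate $t^{-1/3}$ persists beyond the first moment. It holds whenever $\|Q_n\|\le\kappa n^{-2}$ for large $|n|$ with $\kappa\le 7/(72\sqrt{m^2+4})$, and this constant is sharp. For larger $\kappa$ we find the exact worst-case decay exponent.

## 1. Introduction and results

Fix $m>0$, and put $E=\sqrt{m^2+4}$ and $\langle n\rangle=1+|n|$. On $\ell^2(\mathbb Z;\mathbb C^2)$ consider $\mathcal D=\mathcal D_0+Q$, where

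$$(\mathcal Dw)_n=\begin{pmatrix}mu_n+v_n-v_{n+1}\\ u_n-u_{n-1}-mv_n\end{pmatrix}+Q_nw_n,\qquad w_n=\begin{pmatrix}u_n\\ v_n\end{pmatrix}.$$

As in [KT1], the matrices $Q_n=(q_n^{ij})$ are always real and symmetric, with $q_n^{12}\ne-1$. The space $\ell^p_\sigma$ has norm $\|\langle n\rangle^\sigma w_n\|_{\ell^p}$.

For decaying $Q$ the essential spectrum is $[-E,-m]\cup[m,E]$. We call $Q$ *non-resonant* if $\mathcal Dw=\omega w$ has no nonzero bounded solution at any edge $\omega\in\{\pm m,\pm E\}$. Let $U(t)=e^{-it\mathcal D}P_c$, where $P_c$ projects onto the continuous subspace. We study the following estimates as $t\to\infty$, the last two for non-resonant $Q$:

- **(A)** $\|U(t)\|_{\ell^1\to\ell^\infty}=O(t^{-1/3})$;
- **(B)** $\|U(t)\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}=O(t^{-1/2})$ for $\sigma>1/2$;
- **(C)** $\|U(t)\|_{\ell^1_1\to\ell^\infty_{-1}}=O(t^{-4/3})$;
- **(D)** $\|U(t)\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}=O(t^{-3/2})$ for $\sigma>3/2$.

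### Previous results

Kopylova and Teschl [KT1] proved (A) and (B) for $Q\in\ell^1_3$, and for $Q\in\ell^1_2$ in the non-resonant case. For non-resonant $Q\in\ell^1_3$ they proved weaker forms of (C) and (D), with weight exponents $3/2$ and $\sigma>2$.

In [KT2] they obtained (A) and (B) for $Q\in\ell^1_1$, and (C) and (D) for $Q\in\ell^1_2$, but only for off-diagonal potentials ($q^{11}=q^{22}=0$). That proof uses Gelfand–Levitan–Marchenko equations, whose derivation for general $Q$ is left open there.

To my knowledge these are the best results for $\mathcal D$. The corresponding results for discrete Schrödinger and Jacobi operators [EKT, EHT] use the same conditions $\ell^1_1$ and $\ell^1_2$. The recent matrix-valued version of (A) in [BFGN] also assumes a finite first moment.

### New results

We allow the first moment to diverge logarithmically. For $\kappa\ge0$, say that $Q$ satisfies $(H_\kappa)$ if there is a constant $C_Q$ such that, for each sign,

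$$\sum_{n=k}^N n\,\|Q_{\pm n}\|\le\kappa\log\frac Nk+C_Q\qquad(1\le k\le N).$$

Here $\|\cdot\|$ is the operator norm on $\mathbb C^2$. Thus $(H_0)$ means $Q\in\ell^1_1$, and $(H_\kappa)$ holds if $\|Q_n\|\le\kappa\langle n\rangle^{-2}+r_n$ with any $r\in\ell^1_1$. Put

$$\nu=\sqrt{\tfrac14+2E\kappa}.$$

Then $\nu\le\frac23$ means $\kappa\le\frac7{72E}$, and $\nu<1$ means $\kappa<\frac3{8E}$.

**Theorem 1.** *Let $Q$ satisfy $(H_\kappa)$ with $0\le\kappa<\frac3{8E}$. Then, with no spectral assumption, for $t\ge1$ and $\sigma>1/2$,*

$$\|U(t)\|_{\ell^1\to\ell^\infty}\le Ct^{-\min(1/3,\;1-\nu)},\qquad \|U(t)\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}\le C_\sigma t^{-(1-\nu)}.$$

**Theorem 2.** *Let $Q\in\ell^1_s$, $s\ge1$, be non-resonant. Then for $t\ge1$ and $\sigma>3/2$,*

$$\|U(t)\|_{\ell^1_1\to\ell^\infty_{-1}}\le Ct^{-4/3},\qquad \|U(t)\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}\le C_\sigma t^{-\min(3/2,\;s+1/3)}.$$

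Both theorems are sharp. Let $\mathbf e_n$ be the unit vector with $u_n=1$.

**Theorem 3.**

*(a) For each $0\le\kappa\le\frac3{8E}$ there is a diagonal potential $Q_n=-\kappa n^{-2}\mathbf 1+O(|n|^{-3})$ for which $\langle\mathbf e_0,U(t)\mathbf e_0\rangle$ is not $o(t^{\nu-1})$ if $\nu<1$, and is not $o(1/\log t)$ if $\nu=1$.*

*(b) Let $s>0$ and $0<\phi(t)\to0$. A Baire-generic diagonal $Q\in\ell^1_s$ is non-resonant and admits a vector $w$, decaying faster than any power, for which $\langle\mathbf e_0,U(t)w\rangle$ is not $O(\phi(t)t^{-s-1/3})$.*

The potentials in (a) satisfy $(H_\kappa)$ and lie in $\ell^1_s$ for every $s<1$. The three theorems therefore give the following.

**Corollary.**

1. *(A) holds for all $Q$ satisfying $(H_\kappa)$ if and only if $\kappa\le\frac7{72E}$.*
2. *Each of (A) and (B) holds for all $Q\in\ell^1_s$ if and only if $s\ge1$.*
3. *(C) holds for all non-resonant $Q\in\ell^1_s$ if and only if $s\ge1$.*
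4. *(D) holds for all non-resonant $Q\in\ell^1_s$ if and only if $s\ge7/6$.*

We combine Wiener algebras with van der Corput's lemma, as in [EKT]; the use of Wiener's lemma in this context goes back to [GS]. The main new step is Proposition 6. Without a first moment the Jost solutions can be singular at an edge, and we control them on one dyadic scale at a time. The exponent $1-\nu$ also occurs in the exactly solvable continuous inverse-square model [HKT]. The exponent $7/6$ comes from an echo: an impurity of size $L^{-s}$ at distance $L$ returns a signal of size $L^{-s-1/3}$ at a time comparable to $L$.

## 2. Preliminaries

Throughout, $Q\in\ell^1$ and $t\ge1$. Constants may depend on $m$ and $Q$.

The unitary map $(u_n,v_n)\mapsto(v_{-n},-u_{-n})$ carries $\mathcal D$ to $-(\mathcal D_0+Q')$, where

$$Q_n'=\begin{pmatrix}-q^{22}_{-n}&q^{12}_{-n}\\ q^{12}_{-n}&-q^{11}_{-n}\end{pmatrix}.$$

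It preserves all our hypotheses, and reversing time only conjugates the kernel of $U(t)$. So for upper bounds it suffices to treat the band $[m,E]$. We parametrize it by

$$\lambda=g(\theta)=\sqrt{m^2+2-2\cos\theta},\qquad z=e^{i\theta},\qquad \theta\in[0,\pi].$$

Differentiation gives

$$gg'=\sin\theta,\qquad g'^2+gg''=\cos\theta,\qquad 3g'g''+gg'''=-\sin\theta.$$

Hence $g''(0)>0>g''(\pi)$, and $g'''<0$ at every zero of $g''$ in $(0,\pi)$. There is thus exactly one such zero $\theta_c$, and it is the unique maximum point of $g'$.

We write $\theta_*$ for either endpoint $0$ or $\pi$. Fix $\delta_0\in(0,\frac14)$ so small that $g$ is holomorphic near the discs $|\theta-\theta_*|\le3\delta_0$ and $g''\ne0$ on both intervals

$$I_*=\{\theta\in[0,\pi]:|\theta-\theta_*|\le2\delta_0\}.$$

Fix a real $\chi\in C_c^\infty(0,\pi)$ equal to $1$ on $[\delta_0,\pi-\delta_0]$. In particular $\chi(\theta_c)=1$.

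### 2.1 Wiener algebras

For $r\ge0$ let $\mathcal A_r$ be the Banach algebra of series $\sum_j c_jz^j$ with norm $\sum_j\langle j\rangle^r\|c_j\|$. We allow scalar, vector or matrix coefficients. For a compact interval $I\subset[0,\pi]$, let $\mathcal A_r(I)$ be the algebra of restrictions to $I$, with the quotient norm. Write $\mathcal A(I)=\mathcal A_0(I)$, with norm $\|\cdot\|_I$. We use three standard facts.

**(W1)** If a scalar $f\in\mathcal A_r(I)$ has no zero on $I$, then $1/f\in\mathcal A_r(I)$.

To see this, extend $f$ to the circle and apply the weighted Wiener lemma to $|f|^2+h$, where $h\ge0$ is smooth and vanishes exactly on $I$.

**(W2)** $\|f\|_I\le C\big(\sup_I\|f\|+|I|\sup_I\|f'\|\big)$, with an absolute constant.

Extend $f$ linearly down to zero over a length $|I|/2$ on each side. Splitting the Fourier series at $|j|=|I|^{-1}$ and using Cauchy–Schwarz gives the bound $C(|I|^{-1/2}\|f\|_{L^2}+|I|^{1/2}\|f'\|_{L^2})$.

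**(W3)** With $C$ independent of $I$,

$$\Big\|\int_Ie^{-itg}f\,d\theta\Big\|\le C\|f\|_I\cdot\begin{cases}t^{-1/3}&\text{for every }I,\\ \min(|I|,t^{-1/2})&\text{if }I\subset I_*.\end{cases}$$

This is van der Corput's lemma [St, Ch. VIII, §1] applied to each $z^j$; see [EKT, Lemma 5.1].

### 2.2 Transfer matrices and Jost solutions

For a solution of $\mathcal Dw=\lambda w$ put $X_n=(u_{n-1},v_n)^T$. The equation is equivalent to $X_{n+1}=A_n(\lambda)X_n$, where

$$A_n=\frac1\gamma\begin{pmatrix}1&\beta\\-\alpha&\gamma^2-\alpha\beta\end{pmatrix},\qquad\begin{aligned}\alpha&=\lambda-m-q_n^{11},\\ \beta&=\lambda+m-q^{22}_n,\\ \gamma&=1+q_n^{12}.\end{aligned}\tag{1}$$

Define $\Phi(n,k)$ by $X_n=\Phi(n,k)X_k$, and let $A$ be the matrix (1) for $Q=0$. The differences $A_n^{\pm1}-A^{\pm1}$ are polynomials in $\lambda$ of degree at most two, with coefficients $O(\|Q_n\|)$.

Since $\det A_n=1$, the Wronskian $[X_n,Y_n]=\det(X_n,Y_n)$ of two solutions is constant. We often use that the inverse of a $2\times2$ matrix of determinant one is its adjugate. Taking adjugates is linear and preserves all our norms.

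For $\lambda=g(\theta)$ we have $\operatorname{tr}A=2\cos\theta$ and $A\xi=z\xi$, where $\xi(\theta)=(g+m,\;z-1)^T$. The Jost solutions are $F^\pm_n=z^{\pm n}H_n^\pm$, where

$$\begin{aligned}H_n^+&=\xi(\theta)+\sum_{k\ge n}z\,(zA^{-1})^{k-n}(A_k^{-1}-A^{-1})H^+_{k+1},\\ H_n^-&=\xi(-\theta)+\sum_{k<n}z\,(zA)^{n-1-k}(A_k-A)H^-_k.\end{aligned}\tag{2}$$

Suppose $\operatorname{Re}\theta$ lies in a compact subset of $(0,\pi)$ and $\operatorname{Im}\theta\ge0$ is small. Then the powers of $zA^{\pm1}$, whose eigenvalues are $1$ and $z^2$, are uniformly bounded. So (2) is solved by iteration, continuously in $\theta$, and $H_n^\pm\to\xi(\pm\theta)$ as $n\to\pm\infty$.

For $\theta\in(0,\pi)$ put $\Pi=(\xi,\bar\xi)$ and $Z=\operatorname{diag}(z,\bar z)$. Then $\det\Pi=-2i(g+m)\sin\theta$. Define $\mathbf F^\pm_n$ and $M_n^\pm$ by

$$\mathbf F_n^+=(F_n^+,\overline{F_n^+})=\Pi Z^nM_n^+,\qquad\mathbf F_n^-=(\overline{F_n^-},F_n^-)=\Pi Z^nM_n^-.$$

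Then $M^\pm_n\to\mathbf 1$ as $n\to\pm\infty$, and

$$M^\pm_{n+1}=(\mathbf 1+K_n)M^\pm_n,\qquad K_n=Z^{-n-1}\Pi^{-1}(A_n-A)\Pi Z^n,\qquad\det(\mathbf 1+K_n)=1.$$

Writing $M_n^\pm$ as infinite products gives, in any $\mathcal A_r(I)$ with $I\subset(0,\pi)$,

$$\|M_n^\pm-\mathbf 1\|\le\exp\Big(\sum_{\pm(k-n)\ge0}\|K_k\|\Big)-1.\tag{3}$$

Since $\det\mathbf F^\pm_n=\det\Pi$, we have

$$\mathbf F_n^+=\mathbf F_n^-S,\qquad S=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad|a|^2-|b|^2=1,$$

and

$$W:=[F^+,F^-]=a\det\Pi,\qquad[\overline{F^-},F^+]=b\det\Pi.\tag{4}$$

Let $f_n^\pm=(u_n^\pm,v_n^\pm)^T$ be the solutions of $\mathcal Dw=\lambda w$ corresponding to $F^\pm$. Thus $f_n^\pm$ consists of one entry of $F^\pm_{n+1}$ and one entry of $F_n^\pm$. Put

$$\varphi^+:=\frac{f^+}a=\overline{f^-}+\frac baf^-,\qquad\varphi^-:=\frac{f^-}a=\overline{f^+}-\frac{\bar b}af^+.\tag{5}$$

### 2.3 The spectral representation

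In the ordering $\dots,u_{n-1},v_n,u_n,v_{n+1},\dots$ the operator $\mathcal D$ is a Jacobi matrix. For scalar sites $x\ge y$ its Green function is $f^+(x)f^-(y)/W$ [Te, (1.99)]. By the continuity noted after (2), this formula extends to $\lambda=g(\theta)+i0$. In particular the spectrum in $(m,E)$ is purely absolutely continuous.

By (5),

$$2\operatorname{Re}\frac{f^+(x)f^-(y)}a=\sum_\pm\varphi^\pm(x)\overline{\varphi^\pm(y)}.$$

The right side is Hermitian in $x,y$ and real, hence symmetric. By Stone's formula, the part of $U(t)$ in the upper band has the $2\times2$ kernel

$$\int_0^\pi e^{-itg}\rho_{nk}\,d\theta,\qquad\rho_{nk}=\frac1{4\pi g(g+m)}\sum_\pm\varphi_n^\pm(\varphi_k^\pm)^*.\tag{6}$$

We split it into an interior part and two edge parts:

$$U_{\rm in}(t)_{nk}=\int_0^\pi e^{-itg}\chi\rho_{nk}\,d\theta,\qquad U_*(t)_{nk}=\int_{I_*}e^{-itg}(1-\chi)\rho_{nk}\,d\theta.$$

In (5), use the expressions in $f^+$ when $n\ge0$ and those in $f^-$ when $n<0$. This gives

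$$\sup_{n,k}\|\rho_{nk}\|_I\le C\Big(1+\big\|\tfrac1a\big\|_I+\big\|\tfrac ba\big\|_I+\big\|\tfrac{\bar b}a\big\|_I\Big)^2\max_\pm\sup_{\pm n\ge0}\|\mathbf F_n^\pm\|_I^2.\tag{7}$$

## 3. The interior of the band

**Proposition 4.** *Let $Q\in\ell^1_r$ with $r\ge0$, and let $\sigma>1/2$. Then*

$$\|U_{\rm in}(t)_{nk}\|\le Ct^{-1/3},\qquad\|U_{\rm in}(t)_{nk}\|\le C\langle n\rangle^r\langle k\rangle^rt^{-r-1/3},$$

$$\|U_{\rm in}(t)\|_{\ell^2_\sigma\to\ell^2_{-\sigma}}\le C(t^{-r-1/3}+t^{-\sigma}).$$

*Proof.* Fix a compact interval $I\subset(0,\pi)$ containing $\operatorname{supp}\chi$. The norm of $K_n$ in $\mathcal A_r(I)$ is at most $C\langle n\rangle^r\|Q_n\|$. By (3), the $M_n^\pm$ are bounded in $\mathcal A_r(I)$ uniformly in $n\in\mathbb Z$. Hence $a\in\mathcal A_r(I)$, and $1/a\in\mathcal A_r(I)$ by (W1).

Thus on $I$ the function $\rho_{nk}$ is a sum of four terms

$$z^{\pm n\pm k}\sum_jc_jz^j,\qquad\sum_j\langle j\rangle^r\|c_j\|\le C.$$

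The $c_j$ depend on $n$, $k$ and the signs, but $C$ does not. The first bound follows from (W3).

Let $\varepsilon=\frac16\min_Ig'>0$. For $|l|\le3\varepsilon t$, repeated integration by parts gives $\int e^{-itg}z^l\chi\,d\theta=O(t^{-p})$ for every $p$, uniformly in $l$. For the other $l$ we use (W3). So for $|n|,|k|\le\varepsilon t$, each of the four terms contributes at most $Ct^{-r-1}+Ct^{-1/3}\sum_{|j|>\varepsilon t}\|c_j\|$. Therefore

$$\|U_{\rm in}(t)_{nk}\|\le Ct^{-r-1/3}\qquad(|n|,|k|\le\varepsilon t).\tag{8}$$

For the remaining $n,k$, the second bound follows from the first.

Finally let $P$ be the projection onto the sites $|n|\le\varepsilon t$. By (8), the Hilbert–Schmidt norm of $\langle n\rangle^{-\sigma}PU_{\rm in}P\langle n\rangle^{-\sigma}$ is $O(t^{-r-1/3})$. The operator $U_{\rm in}(t)$ is a bounded function of $\mathcal D$, uniformly in $t$, and $\|\langle n\rangle^{-\sigma}(1-P)\|=O(t^{-\sigma})$. So $U_{\rm in}-PU_{\rm in}P$ contributes $O(t^{-\sigma})$. ∎

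## 4. The edges without a first moment

In this section we assume $(H_\kappa)$. Applying it on dyadic blocks gives

$$\sum_{|n|\ge N}\|Q_n\|\le C/N.\tag{9}$$

In particular $\sum|n|\,\|Q_n\|^2<\infty$, and $Q\in\ell^1_r$ for every $r<1$.

Fix $\theta_*$. Put $\omega=g(\theta_*)\in\{m,E\}$ and $\zeta=e^{i\theta_*}=\pm1$, and write $\Phi_*$ for $\Phi$ at $\lambda=\omega$. The matrix $\zeta A(\omega)$ has trace $2$ and determinant $1$, and it is not the identity. So there is a real invertible matrix $G$ with

$$\zeta\,GA_n(\omega)G^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix}+B_n,\qquad B_n=O(\|Q_n\|).\tag{10}$$

Taking determinants gives $B_n^{21}=\operatorname{tr}B_n+\det B_n$. Expanding the trace of (1), we obtain

$$\zeta B_n^{21}=(\omega+m)q_n^{11}+(\omega-m)q_n^{22}+(\omega^2-m^2)q_n^{12}+O(\|Q_n\|^2).\tag{11}$$

Since $\omega^2-m^2\in\{0,4\}$, the linear part is the quadratic form of $Q_n$ at the vector $(\sqrt{\omega+m},\sqrt{\omega-m})$. This vector has squared length $2\omega$. Therefore

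$$V_n:=|B_n^{21}|\le2E\|Q_n\|+C\|Q_n\|^2.\tag{12}$$

Put $\Lambda_n=\operatorname{diag}(\langle n\rangle^{-1/2},\langle n\rangle^{1/2})\,G$.

**Lemma 5.** *If $nk\ge0$ and $|k|\le|n|$, then $\Lambda_n\Phi_*(n,k)\Lambda_k^{-1}$ and its inverse have norm at most $C(\langle n\rangle/\langle k\rangle)^\nu$.*

*Proof.* The determinant is one, so it suffices to bound the matrix itself. The case $k=0$ follows from $k=\pm1$. Consider $k\ge1$.

The moduli of the entries of the matrix (10), and of its inverse, are bounded by the entries of

$$(1+C\|Q_n\|)\begin{pmatrix}1&1\\V_n&1+V_n\end{pmatrix}.$$

The product of the scalar factors converges. It is therefore enough to show that the positive solution of

$$x_{n+1}=x_n+y_n,\qquad y_{n+1}=y_n+V_nx_{n+1},\qquad x_k=1,\quad y_k=1/k$$

satisfies

$$x_N+Ny_N\le C(N/k)^\tau\quad(N\ge k),\qquad\tau:=\nu+\tfrac12.\tag{13}$$

We use a Riccati substitution. Put $p_n=y_n/x_n$, $h_n=\log(1+p_n)=\log(x_{n+1}/x_n)$ and $d_n=p_n^2/(1+p_n)$. Then

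$$d_n=p_n-p_{n+1}+V_n,\qquad p_n-d_n=\frac{p_n}{1+p_n}\le h_n,\qquad d_n=4\sinh^2\frac{h_n}2\ge h_n^2.$$

Writing $nd_n=(n+1)d_n-d_n$, we get

$$2\tau h_n-\frac{\tau^2}n\le nh_n^2\le nd_n\le np_n-(n+1)p_{n+1}+h_n+(n+1)V_n.$$

Sum over $k\le n<N$, and use (12) and $(H_\kappa)$:

$$2\nu\log x_N+Np_N\le(\tau^2+2E\kappa)\log\frac Nk+C=2\nu\tau\log\frac Nk+C.$$

So $x_Ne^{Np_N/(2\nu)}\le C(N/k)^\tau$. Since $x_N+Ny_N=x_N(1+Np_N)$, this proves (13).

For $k\le-1$, the step from $-n$ to $-n-1$ is given by $A_{-n-1}^{-1}$. The same argument applies with $V_{-n-1}$ in place of $V_n$. ∎

**Proposition 6.** *Suppose $\nu<1$. There are $\eta,C>0$ with the following property. If $0<\delta\le\delta_0$ and $I$ is an interval of length at most $\eta\delta$ contained in $\{\theta\in[0,\pi]:\delta\le|\theta-\theta_*|\le2\delta\}$, then*

$$\sup_{n,k}\|\rho_{nk}\|_I\le C\delta^{1-2\nu}.$$

*Proof.* Let $L=\lceil N_0/\delta\rceil$, where $N_0$ is a large constant to be chosen. In this proof $C$ is independent of $N_0$, while $C'$ may depend on it. Neither depends on $\delta$, $\eta$, $I$ or $n$.

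*Step 1: the tails.* By (W2), $\|\Pi^{-1}\|_I\le C/\delta$, so $\|K_n\|_I\le C\|Q_n\|/\delta$. For large $N_0$, (3) and (9) give

$$\|M_n^\pm-\mathbf 1\|_I\le C/N_0,\qquad\|\mathbf F_n^\pm\|_I\le C\qquad(\pm n\ge L).\tag{14}$$

*Step 2: the region $|n|\le L$.* Call a matrix function $Y$ *tame* if

$$\|Y\|+\|Y^{-1}\|+\delta\|dY/d\theta\|\le C'\quad\text{on }I.$$

A product of a fixed number of tame functions is tame. By (W2), a tame function satisfies $\|Y\|_I\le C'$.

For $0\le\pm n\le L$ and complex $\theta$ with $|\theta-\theta_*|\le3\delta$, define

$$\Omega_n^\pm(\theta)=\Lambda_L\,\Phi_*(\pm L,n)\,\Phi(n,\pm L)\,\Lambda_L^{-1}.$$

Then $\Omega^\pm_{\pm L}=\mathbf 1$ and $\Omega^\pm_{n+1}=(\mathbf 1+\Xi_n)\Omega_n^\pm$, where $\det(\mathbf 1+\Xi_n)=1$ and

$$\Xi_n=\Lambda_L\Phi_*(\pm L,n+1)\big(A_n(g(\theta))-A_n(\omega)\big)\Phi_*(n,\pm L)\Lambda_L^{-1}.$$

We have $|g(\theta)-\omega|\le C\delta^2$ and $\|\Lambda_n^{\pm1}\|\le C\langle n\rangle^{1/2}$. By Lemma 5, and because $\nu<1$,

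$$\sum_n\|\Xi_n\|\le C\delta^2\sum_{|n|\le L}\Big(\frac L{\langle n\rangle}\Big)^{2\nu}\langle n\rangle\le C\delta^2L^2\le C'.$$

So $\Omega_n^\pm$ and its inverse are holomorphic and bounded by $C'$ on the disc. By Cauchy's estimate, $\Omega_n^\pm$ is tame.

Next let $\Sigma=\langle L\rangle^{1/2}\Lambda_L\Pi=\operatorname{diag}(1,\langle L\rangle)G\Pi$. Both columns of $\Pi(\theta_*)$ are eigenvectors of $A(\omega)$, so the second row of $G\Pi$ vanishes at $\theta_*$. Also $|\det\Sigma|\ge c\langle L\rangle\delta\ge c>0$ on $I$. Hence $\Sigma$ is tame. So is $Z^{\pm L}$.

From $\mathbf F_n^\pm=\Phi(n,\pm L)\Pi Z^{\pm L}M^\pm_{\pm L}$ we obtain the factorization

$$\mathbf F_n^\pm(\theta)=\Gamma_n^\pm\,Y_n^\pm(\theta)\,M^\pm_{\pm L}(\theta),\tag{15}$$

where

$$Y_n^\pm=\Omega_n^\pm\Sigma Z^{\pm L},\qquad\Gamma_n^\pm=\langle L\rangle^{-1/2}\Phi_*(n,\pm L)\Lambda_L^{-1}.$$

Here $Y_n^\pm$ is tame, and $\Gamma_n^\pm$ *does not depend on $\theta$*. Lemma 5 gives $\|\Gamma_n^\pm\|\le C(\langle L\rangle/\langle n\rangle)^{\nu-1/2}$. Together with (14), this yields

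$$\|\mathbf F_n^\pm\|_I\le C'\delta^{1/2-\nu}\qquad(\pm n\ge0).\tag{16}$$

*Step 3: the scattering coefficients.* Fix $\theta_1\in I$ and put $T^\pm(\theta)=\mathbf F_0^\pm(\theta_1)^{-1}\mathbf F_0^\pm(\theta)$. The constant factor in (15) cancels, so

$$T^\pm(\theta)=M^\pm_{\pm L}(\theta_1)^{-1}\,\big(Y_0^\pm(\theta_1)^{-1}Y_0^\pm(\theta)\big)\,M^\pm_{\pm L}(\theta).$$

By (14) and (W2), $\|T^\pm-\mathbf 1\|_I\le C/N_0+C'\eta$. Moreover,

$$S(\theta)=T^-(\theta)^{-1}S(\theta_1)T^+(\theta),\qquad\|S(\theta_1)\|\le2|a(\theta_1)|.$$

Choose first $N_0$ large and then $\eta$ small, so that $\|S-S(\theta_1)\|_I\le\frac12|a(\theta_1)|$. Then $\|b\|_I\le\frac32|a(\theta_1)|$, and a Neumann series gives $\|1/a\|_I\le2/|a(\theta_1)|$.

Thus $1/a$, $b/a$ and $\bar b/a$ all have norm at most $3$. The proposition follows from (7) and (16). ∎

Now suppose $\frac12<\nu<1$. Cover $I_*\setminus\{\theta_*\}$ by the intervals $\delta\le|\theta-\theta_*|\le2\delta$ with $\delta=2^{-j}\delta_0$, $j\ge0$. Cut each into $\lceil1/\eta\rceil$ equal pieces. Proposition 6 and (W3) give

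$$\sup_{n,k}\|U_*(t)_{nk}\|\le C\sum_\delta\delta^{1-2\nu}\min(\delta,t^{-1/2})\le Ct^{\nu-1}.\tag{17}$$

For $\nu=\frac12$ this sum loses a logarithm. The next section removes the loss.

## 5. The edges with a first moment

**Proposition 7.** *Let $Q\in\ell^1_1$. Then $\|U_*(t)_{nk}\|\le Ct^{-1/2}$. If $Q$ is non-resonant, then also $\|U_*(t)_{nk}\|\le C\langle n\rangle\langle k\rangle t^{-3/2}$.*

The second bound needs no second moment because derivatives of the Jost solutions occur only multiplied by $\sin\theta$.

*Proof.* *Step 1: the Jost solutions.* Let $\mathcal B$ consist of those $f\in\mathcal A(I_*)$ that are $C^1$ away from $\theta_*$ and for which $\sin\theta\,f'$ extends to an element of $\mathcal A(I_*)$. It is a Banach algebra with norm

$$\|f\|_{\mathcal B}=\|f\|_{I_*}+\|\sin\theta\,f'\|_{I_*}.$$

By (W1) and $(1/f)'=-f'/f^2$, a scalar element of $\mathcal B$ without zeros is invertible in $\mathcal B$.

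For $j\ge0$ let $s_j=\sin j\theta/\sin\theta$. This is a sum of $j$ powers of $z$, and

$$\sin\theta\,s_j'=j\cos j\theta-s_j\cos\theta,\qquad\sin\theta\,(z^js_j)'=jz^{2j}-z^js_j\cos\theta.$$

So $s_j$ and $z^js_j$ have $\mathcal B$-norm at most $3j$. By Cayley–Hamilton, $A^{\pm j}=s_jA^{\pm1}-s_{j-1}\mathbf 1$ for $j\ge1$. Hence

$$\|A^{\pm j}\|_{\mathcal B}+\|(zA^{\pm1})^j\|_{\mathcal B}\le C\langle j\rangle,\qquad\|\sin\theta\,A^{\pm j}\|_{I_*}\le C.\tag{18}$$

For $\pm n\ge0$, the kernel in (2) therefore has $\mathcal B$-norm at most $C\langle k\rangle\|Q_k\|$, which is summable. Iteration gives

$$\|H_n^\pm\|_{\mathcal B}\le C,\qquad\|\mathbf F_n^\pm\|_{I_*}\le C\qquad(\pm n\ge0).\tag{19}$$

It also shows that $F^\pm(\theta_*)$ are real solutions with $\zeta^nF_n^\pm(\theta_*)\to\xi(\theta_*)\ne0$ as $n\to\pm\infty$.

For $n\ge0$,

$$\Phi(n,0)=A^n+\sum_{k=0}^{n-1}A^{n-1-k}(A_k-A)\Phi(k,0).$$

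By (18) and Gronwall's inequality, $\langle n\rangle^{-1}\|\Phi(n,0)\|_{\mathcal B}$ is bounded. The same holds for $n<0$, using the inverse matrices. Thus

$$\|f_n^\pm\|_{\mathcal B}\le C\langle n\rangle\quad(n\in\mathbb Z),\qquad W\in\mathcal B.\tag{20}$$

By (4), $W$ can vanish on $I_*$ only at $\theta_*$. If it does, $F^+(\theta_*)$ and $F^-(\theta_*)$ are proportional and give a bounded solution. So non-resonance implies $W(\theta_*)\neq0$.

*Step 2: the case $W(\theta_*)\ne0$.* Here $1/W\in\mathcal B$. By (4), the functions $1/a$, $b/a$ and $\bar b/a$ belong to $\mathcal A(I_*)$. The first bound follows from (7), (19) and (W3).

Next, (4) and (6) give $(1-\chi)\rho_{nk}=g'\sin\theta\;h_{nk}$, where

$$h_{nk}=(1-\chi)\frac{g+m}{\pi|W|^2}\sum_\pm f_n^\pm(f_k^\pm)^*.$$

By (20), $\|h_{nk}\|_{\mathcal B}\le C\langle n\rangle\langle k\rangle$. The function $\sin\theta\,h_{nk}$ vanishes at both ends of $I_*$, so integration by parts gives

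$$U_*(t)_{nk}=\frac1{it}\int_{I_*}e^{-itg}\big(\cos\theta\,h_{nk}+\sin\theta\,h_{nk}'\big)\,d\theta.$$

The second bound now follows from (W3).

*Step 3: the case $W(\theta_*)=0$.* We adapt to the Wiener algebra a device of Klaus [Kl], which compares the edge solution with the solution having the same initial data. Let $X_n^*=F_n^+(\theta_*)$, a bounded real solution. We claim that

$$[F_0^\pm,X_0^*]\in\sin\theta\cdot\mathcal A(I_*).\tag{21}$$

For $n\ge0$ write $X_n:=\Phi(n,0)X_0^*=X_n^*+\sin\theta\,\Delta_n$. Variation of constants gives

$$\Delta_n=\sum_{k=0}^{n-1}A^{n-1-k}(A_k-A)\Delta_k+\sum_{k=0}^{n-1}\big(\sin\theta\,A^{n-1-k}\big)\frac{A_k(g)-A_k(\omega)}{\sin^2\theta}X_k^*.$$

The function $(g-\omega)/\sin^2\theta$ is smooth on $I_*$. By (18), the second sum has norm at most $Cn$. Gronwall's inequality then gives $\|\Delta_n\|_{I_*}\le Cn$.

For fixed $\theta\ne\theta_*$, the sequence $X_n$ is bounded and $F_n^+-z^n\xi\to0$. So $[F_0^+,X_0^*]=\lim_{n\to\infty}[z^n\xi,X_n]$. Telescoping gives

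$$[F_0^+,X_0^*]=h+\sin\theta\sum_{n\ge0}z^{n+1}[\xi,(A_n-A)\Delta_n],$$

where

$$h=[\xi,X_0^*]+\sum_{n\ge0}z^{n+1}[\xi,(A_n-A)X_n^*].$$

Both series converge in $\mathcal A(I_*)$. Letting $\theta\to\theta_*$ shows that $h(\theta_*)=0$.

We have $\|(z^n-\zeta^n)/\sin\theta\|_{I_*}\le Cn$, and $[\xi,(A_n-A)X_n^*]$ is $O(\|Q_n\|)$ in $C^2(I_*)$. Subtract $h(\theta_*)$ from $h$ term by term and divide by $\sin\theta$. The $n$-th term then has norm $O(\langle n\rangle\|Q_n\|)$, so $h/\sin\theta\in\mathcal A(I_*)$.

This proves (21) for $F^+$. Since $X^*$ is also a multiple of $F^-(\theta_*)$, the same argument on $n\le0$, with the inverse matrices, proves it for $F^-$.

Complete $X_0^*$ to a real basis. By (21), the second coordinates of $F_0^\pm$ and $\overline{F_0^\pm}$ lie in $\sin\theta\cdot\mathcal A(I_*)$. So do both Wronskians in (4). Hence $a,b\in\mathcal A(I_*)$. Since $|a|\ge1$, (W1) gives $1/a\in\mathcal A(I_*)$. The first bound again follows from (7), (19) and (W3). ∎

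**Proof of Theorem 1.** The edge kernels are uniformly $O(t^{\nu-1})$, by (17) if $\kappa>0$ and by Proposition 7 if $\kappa=0$. This bounds their $\ell^1\to\ell^\infty$ norms. By the Hilbert–Schmidt test, it also bounds their $\ell^2_\sigma\to\ell^2_{-\sigma}$ norms for $\sigma>1/2$. For the interior part, apply Proposition 4 with $r=\frac12$ and note that $1-\nu\le\frac12$. ∎

**Proof of Theorem 2.** By Proposition 7, the edge parts are $O(t^{-3/2})$ in both norms. For the interior part, apply Proposition 4 with $r=1$ for the first estimate and with $r=s$ for the second. ∎

## 6. Sharpness

### Proof of Theorem 3(a)

For diagonal $Q$, put $f(n)=(-1)^nu_n$ and $f(n-\frac12)=(-1)^nv_n$. This turns $\mathcal D$ into the operator

$$(Jf)(x)=f(x+\tfrac12)+f(x-\tfrac12)+(\pm m+q(x))f(x)\quad\text{on }\ell^2(\tfrac12\mathbb Z),$$

where $q(n)=q_n^{11}$ and $q(n-\frac12)=q_n^{22}$. Here and below, upper signs refer to $x\in\mathbb Z$ and lower signs to $x\notin\mathbb Z$.

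Let

$$\psi(x)=\sqrt{E\pm m}\;(1+x^2)^{\frac14-\frac\nu2}\exp\Big(\mp\frac{m\kappa}{8(1+x^2)}\Big),$$

and *define* $q$ by the equation $J\psi=E\psi$. We have $E^2-m^2=4$ and $(\frac12-\nu)(-\frac12-\nu)=2E\kappa$. Taylor expansion therefore gives

$$\frac{\psi(x+\frac12)+\psi(x-\frac12)}{\psi(x)}=(E\mp m)\Big(1+\frac{\kappa(E\pm m)}{4x^2}+O(|x|^{-3})\Big).$$

Hence $q(x)=-\kappa x^{-2}+O(|x|^{-3})$, as required.

Expanding the square verifies the ground state representation

$$\langle f,(E-J)f\rangle=\sum_x\psi(x)\psi(x+\tfrac12)\Big|\frac{f(x+\frac12)}{\psi(x+\frac12)}-\frac{f(x)}{\psi(x)}\Big|^2,\qquad f\in\ell^2.\tag{22}$$

So $J\le E$. Since $\nu\le1$, we have $\psi\notin\ell^2$, and (22) shows that $E$ is not an eigenvalue. There are no eigenvalues in $(m,E)$ by §2.3. Thus the point part of the spectral measure $\mu$ of $\mathbf e_0$ is supported in $(-\infty,m]$.

Take $f(x)=(1-|x|/N)_+\psi(x)$ and $\varepsilon=N^{-2}$. By (22),

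$$\langle f,(E+\varepsilon-J)f\rangle\le CN^{-2}\Psi_N,\qquad\Psi_N:=\sum_{|x|\le N}\psi(x)^2.$$

The Cauchy–Schwarz inequality gives

$$\int\frac{d\mu(\lambda)}{E+\varepsilon-\lambda}\ge\frac{|f(0)|^2}{\langle f,(E+\varepsilon-J)f\rangle}\ge\frac{cN^2}{\Psi_N}.$$

The point part contributes $O(1)$. For $y\ge0$ we have $(\operatorname{Re}+\operatorname{Im})\frac1{y-i\varepsilon}\ge\frac1{y+\varepsilon}$. Hence, for large $N$, the continuous part $\mu_c$ satisfies

$$\frac{c'N^2}{\Psi_N}\le\Big|\int\frac{d\mu_c(\lambda)}{E-\lambda-i\varepsilon}\Big|\le\int_0^\infty e^{-\varepsilon t}\,|\langle\mathbf e_0,U(t)\mathbf e_0\rangle|\,dt.$$

If $\nu<1$, the left side is comparable to $\varepsilon^{-\nu}$. Decay $o(t^{\nu-1})$ would make the right side $o(\varepsilon^{-\nu})$, a contradiction. If $\nu=1$, the left side is comparable to $1/(\varepsilon|\log\varepsilon|)$, which in the same way excludes decay $o(1/\log t)$. ∎

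### Proof of Theorem 3(b)

The argument is in the spirit of [GV]: a first-order term that is too large yields a counterexample by Baire category. Let $\mathcal X$ be the Banach space of real diagonal potentials in $\ell^1_s$.

*Step 1: resonant potentials are meagre.* Let $\mathcal R_N$ be the set of $Q\in\mathcal X$ that have, at some edge, a solution with $|X_0|=1$ and $\sup_n|X_n|\le N$. It is closed, by compactness of the set of initial data. So it suffices to show that non-resonant potentials are dense.

A diagonal potential supported in $[-p,p]$ has a resonance at $\omega=g(\theta_*)$ exactly when

$$[\xi(\theta_*),\;\Phi_*(p+1,-p)\,\xi(\theta_*)]=0.$$

The left side is a polynomial in the entries of $Q$. It is not identically zero. Indeed, if $Q_0=x\mathbf 1$ and all other $Q_n$ vanish, it is a nonzero constant multiple of $B_0^{21}$, which equals $2\zeta\omega x+O(x^2)$ by (11). The lower edges follow by the symmetry of §2. Hence finitely supported non-resonant potentials are dense in $\mathcal X$.

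*Step 2: potentials with faster decay are meagre.* Define $\tilde\chi\in C_c^\infty(m,E)$ by $\tilde\chi\circ g=\chi$, and put

$$w=\tilde\chi(\mathcal D)\mathbf e_0,\qquad\Theta_Q(t)=\langle\mathbf e_0,e^{-it\mathcal D}\tilde\chi(\mathcal D)\mathbf e_0\rangle=\langle\mathbf e_0,U(t)w\rangle.$$

The vector $w$ decays faster than any power. This is because $(p(\mathcal D)\mathbf e_0)_n=0$ for polynomials $p$ of degree less than $|n|$, and such polynomials approximate $\tilde\chi$ on the spectrum to within $O(|n|^{-l})$ for every $l$.

For fixed $t$, $\Theta_Q(t)$ is continuous in $Q$. So the sets

$$\mathcal E_N=\{Q\in\mathcal X:\ |\Theta_Q(t)|\le N\phi(t)t^{-s-1/3}\text{ for all }t\ge N\}$$

are closed. It remains to show that they have empty interior.

Suppose $\mathcal E_N$ has an interior point $Q$, which we may take to be finitely supported. Let $Q^L$ be obtained by adding $\varepsilon=\eta\langle L\rangle^{-s}$ to $q_L^{11}$. For a small fixed $\eta>0$, we have $Q^L\in\mathcal E_N$ for all $L$.

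For the potential $Q$, write

$$R(n,k)=\langle\mathbf e_n,(\mathcal D-g(\theta)-i0)^{-1}\mathbf e_k\rangle=\frac{u_n^+u_k^-}W\qquad(n\ge k).$$

For $L>0$ to the right of the support of $Q$,

$$R(L,0)=z^Lh(\theta),\qquad h=\frac{z(g+m)u_0^-}W.$$

The function $h$ is smooth on $(0,\pi)$ and independent of $L$. It has no zeros there, because $u_0^-=0$ would force $\det\mathbf F_1^-=0$. Also $\|R(L,L)\|_I\le C$, where $I$ is the interval from the proof of Proposition 4.

By the rank-one resolvent formula, passing from $Q$ to $Q^L$ changes $R(0,0)$ by

$$-\frac{\varepsilon R(L,0)^2}{1+\varepsilon R(L,L)}=-\varepsilon z^{2L}h^2+O(\varepsilon^2)\quad\text{in }\mathcal A(I).$$

Stone's formula and (W3) then give

$$\Theta_{Q^L}(t)-\Theta_Q(t)=-\frac\varepsilon{2\pi i}\int_0^\pi e^{-itg}\chi g'\big(z^{2L}h^2-z^{-2L}\bar h^2\big)\,d\theta+O(\varepsilon^2t^{-1/3}).$$

Choose $t=2L/v_c$, where $v_c=g'(\theta_c)$. The second term in the integral has phase $g+v_c\theta$. This has no stationary point in $(0,\pi)$, so its integral is $O(t^{-1})$.

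The first term has phase $g-v_c\theta$, whose only stationary point is $\theta_c$. There $g''=0$, $g'''\ne0$, and the amplitude $\chi g'h^2$ is nonzero. By stationary phase at a cubic critical point [St, Ch. VIII, §1.3], the modulus of its integral is $(c+o(1))t^{-1/3}$. The constant $c$ is positive because $\int_{\mathbb R}e^{ix^3}dx\ne0$.

Since $\varepsilon\to0$ as $L\to\infty$, there is $c'>0$ such that for all large $L$,

$$c'\eta\,t^{-s-1/3}\le|\Theta_{Q^L}(t)-\Theta_Q(t)|\le2N\phi(t)t^{-s-1/3}.$$

This contradicts $\phi(t)\to0$. Hence $\bigcup_N(\mathcal R_N\cup\mathcal E_N)$ is meagre, and every $Q$ outside this set has the required properties. ∎
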